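\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\te}{{\theta}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\vf}{{\varphi}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\bbR}{{\mathbb R}}
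\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\dtv}{d_{TV}}

\begin{document}
\title[Nonconventional local limit theorem]{A Nonconventional Local Limit
Theorem under the Optimal Mixing Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05 Secondary: 60J05}
\keywords{local limit theorem, Markov chain, absolute regularity, stable laws,
nonconventional sums.}

\begin{abstract}\noindent
For sums of i.i.d. random vectors every nondegenerate integral limit theorem
has a local counterpart. We prove the same for nonconventional sums
$S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},...,\xi_{\ell n})$, where $\{\xi_n\}$ is a
stationary polynomially $\be$-mixing Markov chain and $F$ is an arbitrary
vector valued Borel function. No Doeblin, moment or arithmetic conditions are
imposed, and the limit need not be Gaussian. The local theorem always holds in
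$L^1$. It holds uniformly if $b_N\be(N)\to 0$, where $b_N$ is the norming
factor, and this rate is optimal. For chains mixing faster than any power the
result extends to arbitrary polynomial times.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The theorems of Gnedenko and Stone (see \cite{GK}, \cite{St}) say that if
normalized sums of i.i.d. random vectors converge to a nondegenerate law,
Gaussian or not, then the density of this law also describes the probabilities
of bounded sets. No arithmetic hypothesis is needed, since the arithmetic of
the summands only determines a closed group which appears in the answer. We
obtain here a theorem of this kind for the sums
\begin{equation}\label{1.1}
S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},...,\xi_{\ell n})
\end{equation}
generated by a stationary Markov chain. Such sums come from the study of
multiple recurrence and are called nonconventional after \cite{Fu}. Central
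limit theorems for them were proved in \cite{KV1} and \cite{HK2}, and stable
limit theorems in \cite{KV2}.

The first local limit theorem for (\ref{1.1}) is due to Hafouta and Kifer
\cite{HK1}. Their main result, Theorem 2.6, deals with a real square integrable
$F$ and a chain whose $\ell$-step transition probabilities satisfy a two sided
Doeblin condition. It requires $F$ to be of a lattice or a non-lattice type in
its last variable, and they point out that these two cases are not exhaustive.
Versions for bounded H\"older functions were obtained later for expanding maps
in Chapter 2 of \cite{HK3} and for Young towers with exponential tails in
\cite{Ha}. The latter paper also treats bounded functions of $\phi$-mixing
sequences at certain nonlinear times, again under a condition on the last
variable. All these results have a Gaussian limit and the norming $\sqrt N$.
For $\ell=1$ more is known (see \cite{Na}, \cite{HP}, \cite{DS}), including
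stable local theorems for Gibbs--Markov maps \cite{AD} and for chains with a
one step lower Doeblin bound \cite{MPP}.

We show that any nondegenerate integral limit theorem for (\ref{1.1}) implies
the corresponding local one, for every Borel $F$ with values in $\bbR^d$. The
Doeblin condition is replaced by a bound on the absolute regularity coefficient
$\be(n)$. For $d=1$ and the norming $\sqrt N$ this bound is
$\be(n)=o(n^{-1/2})$, and the result becomes false under $\be(n)=O(n^{-1/2})$.
A single formula covers the lattice, the non-lattice and all remaining cases.

From \cite{HK1} we take the auxiliary chain built of $\ell$ independent copies
of $\{\xi_n\}$ and the use of summands with $n$ close to $N$. Estimating
characteristic functions through conditionally independent blocks is also an
established method (see \cite{GH}, \cite{DS}). We add three ingredients. The
blocks are placed near any of the times $N,2N,...,\ell N$, according to the
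frequency, so that all variables of $F$ are taken into account. Their length
depends on the frequency too, and their nondegeneracy is derived from the
integral theorem itself, which replaces moment assumptions. Finally, we pay for
exact independence only at a bounded number of places, which gives the optimal
rate.

The results are stated in Section \ref{sec2}. In Section \ref{sec3} we study
the auxiliary chain. In Section \ref{sec4} we reduce the local limit theorem to
one estimate of characteristic functions, which is proved in Section \ref{sec5}
for the sums (\ref{1.1}) and in Section \ref{sec6} for polynomial times. Section
\ref{sec7} shows that the mixing rate cannot be improved.

\section{Preliminaries and main results}\label{sec2}

Let $\{\xi_n,\,n\in\bbZ\}$ be a stationary Markov chain on a Polish space $\cX$
with $n$-step transition probabilities $P(n,x,\cdot)$ and marginal distribution
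$\mu$. Let $F:\cX^\ell\to\bbR^d$ be a Borel function and define $S_N$ by
(\ref{1.1}). We write $\dtv(\nu,\nu')=\sup_\Gamma|\nu(\Gamma)-\nu'(\Gamma)|$ and
apply this notation to random variables as well as to their laws. The absolute
regularity coefficient of the chain is the nonincreasing sequence
\[
\be(n)=\int\dtv(P(n,x,\cdot),\mu)\,d\mu(x),
\]
and we set $\be(x)=\be([x])$ for real $x\geq0$.

\begin{assumption}\label{assmix}
$\be(n)=O(n^{-\gam})$ for some $\gam>0$.
\end{assumption}

\begin{assumption}\label{assint}
There are vectors $a_N$ and invertible $d\times d$ matrices $A_N$ with
$\|A_N^{-1}\|\to0$ such that $A_N^{-1}(S_N-a_N)$ converges in distribution to a
law $\nu$ which is not concentrated on an affine hyperplane.
\end{assumption}

Put $b_N=|\det A_N|$. We do not assume that $\nu$ is stable or that the norming
is regularly varying. To describe the arithmetic of $F$, take independent copies
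$\{\xi^{(1)}_n\},...,\{\xi^{(\ell)}_n\}$ of the chain and set
\[
Y_n=(\xi_n,\xi_{2n},...,\xi_{\ell n}),\qquad
\Xi_n=(\xi^{(1)}_n,\xi^{(2)}_{2n},...,\xi^{(\ell)}_{\ell n}).
\]
Then $\{\Xi_n\}$ is a stationary Markov chain. Let $H$ be the group of all
$t\in\bbR^d$ for which there are a constant $z$ and a Borel function $v$, both of
modulus one, such that
\begin{equation}\label{cob}
e^{it\cdot F(\Xi_1)}=z\,v(\Xi_1)\overline{v(\Xi_0)}\quad\mbox{a.s.}
\end{equation}
Set $G=\{y\in\bbR^d:\,t\cdot y\in2\pi\bbZ\mbox{ for all }t\in H\}$. We will see
that $H$ is discrete, so that $\bbR^d/G$ is a torus (possibly a point). Define
\[
g_G(x)=\int_Gg(x+y)\,d\cL_G(y),
\]
where $\cL_G$ is the Haar measure on $G$ normalized so that the mean of $g_G$
over this torus is $\int g(x)dx$. Thus $g_G\equiv\int g(x)dx$ if $H=\{0\}$, and
$g_G(x)=h\sum_kg(x+kh)$ if $d=1$ and $H=\frac{2\pi}h\bbZ$.

\begin{theorem}\label{thmmain}
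Suppose that Assumptions \ref{assmix} and \ref{assint} hold. Then $H$ is discrete
and $\nu$ has a bounded continuous density $p$. For a continuous function $g$ on
$\bbR^d$ with compact support set
\begin{equation}\label{rem}
R_N(u)=b_NEg(S_N-u)-p\big(A_N^{-1}(u-a_N)\big)Eg_G(S_N-u).
\end{equation}

(i) There are $c,C>0$ such that $\sup_u|R_N(u)|\leq Cb_N\be(cN)+o(1)$. If
$b_N\be(N)\to0$ then
\begin{equation}\label{llt}
\lim_{N\to\infty}\sup_{u\in\bbR^d}|R_N(u)|=0.
\end{equation}

(ii) Without further conditions,
$\lim_{N\to\infty}b_N^{-1}\int|R_N(u)|\,du=0$.
\end{theorem}

The sequence $b_N$ grows at most polynomially (Lemma \ref{lemnorm}). Hence for
geometrically ergodic chains, in particular for i.i.d. sequences and all finite
irreducible aperiodic chains, (\ref{llt}) follows from the integral theorem
alone.

If $H=\{0\}$ then (\ref{llt}) is the usual non-lattice local theorem. If $F$
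takes values in $\bbZ^d$ and $H=2\pi\bbZ^d$ then it gives
\[
\sup_{k\in\bbZ^d}\big|b_NP\{S_N=k\}-p\big(A_N^{-1}(k-a_N)\big)\big|\to0.
\]
In general the last factor in (\ref{rem}) depends only on the law of $S_N$ modulo
$G$. The next result describes this law. It is analogous to the reducible case
in \cite{DS}.

\begin{theorem}\label{thmres}
Under Assumptions \ref{assmix} and \ref{assint} there are $\bar a\in\bbR^d$ and an
$\bbR^d$-valued Borel function $V$ such that
\begin{equation}\label{cobG}
F(\Xi_1)-\bar a-V(\Xi_1)+V(\Xi_0)\in G\quad\mbox{a.s.}
\end{equation}
With probability one $S_N-N\bar a-V(Y_N)$ modulo $G$ takes the same value $W$ for
all large $N$. The law of $S_N-N\bar a$ modulo $G$ converges in total variation to
that of $W+V(\Xi_0)$, where $W$ and $\Xi_0$ are independent.
\end{theorem}

The term $b_N\be(cN)$ in Theorem \ref{thmmain}(i) has the right order.

\begin{theorem}\label{thmsharp}
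For any $\ell,d\geq1$, $\al\in(0,2]$ and $\gam>0$ there are a chain with
$\be(n)=O(n^{-\gam})$ and a $\bbZ^d$-valued $F$, bounded if $\al=2$, such that
$H=2\pi\bbZ^d$, Assumption \ref{assint} holds with $a_N=0$,
$A_N=N^{1/\al}\mathrm{Id}$ and an $\al$-stable $\nu$, and for some $c>0$,
\[
b_NP\{S_N=0\}-p(0)\geq c\,b_NN^{-\gam}-o(1).
\]
In particular, for $\gam=d/\al$ the sequence $b_N\be(N)$ is bounded and
(\ref{llt}) fails.
\end{theorem}

We now return to the setting of \cite{HK1}. Let $d=1$, let $F\in L^2(\mu^\ell)$
have zero mean, and let the $\psi$-mixing coefficients of the chain be finite and
decay exponentially. By the central limit theorem of \cite{HK1} (Theorem 2.2
there), $N^{-1/2}S_N$ converges to a centered normal law, whose variance we
denote by $\sig^2$. Since $\be(n)\leq\psi(n)$, we obtain the following.

\begin{corollary}\label{cor}
In this setting, whenever $\sig>0$, every continuous $g$ with compact support
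satisfies
\[
\lim_{N\to\infty}\sup_{u\in\bbR}\Big|\sig\sqrt{2\pi N}Eg(S_N-u)-
e^{-\frac{u^2}{2N\sig^2}}Eg_G(S_N-u)\Big|=0.
\]
\end{corollary}

\begin{remark}\label{remH}
The group $H$ is often easy to find. Suppose that $\mu\ll P(\ell,x,\cdot)$ for
$\mu$-almost all $x$, as in Theorem 2.6 of \cite{HK1}, and let $t\in H$. Then
(\ref{cob}) remains valid if the last coordinates of $\Xi_0$ and $\Xi_1$ are made
independent. So $v$, and hence $e^{it\cdot F}$, does not depend on the last
variable. It follows that $H=\{0\}$ in the non-lattice case of \cite{HK1} and
$H=\frac{2\pi}h\bbZ$ in its lattice case with span $h$.

If $\mu\ll P(1,x,\cdot)$ for almost all $x$, then (\ref{cob}) remains valid for
independent $\Xi_0$ and $\Xi_1$. In this case $t\in H$ if and only if
$e^{it\cdot F}$ is constant $\mu^\ell$-a.e. For instance, for i.i.d. Bernoulli
variables the functions $\sqrt2x_1+x_2$ and $x_1+2x_2$, after centering, belong to
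neither case of \cite{HK1}. Here they are covered with $G=\bbR$ and $G=\bbZ$,
respectively.
\end{remark}

Our last result concerns general polynomial times.

\begin{theorem}\label{thmpol}
Let $q_1,...,q_\ell$ be nonconstant polynomials which map positive integers to
positive integers, and let $S_N=\sum_{n=1}^NF(\xi_{q_1(n)},...,\xi_{q_\ell(n)})$.
Suppose that $\be(n)=O(n^{-\gam})$ for every $\gam>0$ and that Assumption
\ref{assint} holds. Then all conclusions of Theorems \ref{thmmain} and
\ref{thmres}, including (\ref{llt}), are valid with $Y_n$ and $\Xi_n$ defined as
in Section \ref{sec6}.
\end{theorem}

The polynomials may share leading terms or be shifts of each other. Our proofs
use both the Markov property and absolute regularity, so they do not cover the
dynamical systems and the non-Markov sequences considered in \cite{HK3} and
\cite{Ha}.

\section{Arithmetic and nondegeneracy}\label{sec3}

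In this section only Assumption \ref{assmix} is used. We write
$\vf_N(t)=Ee^{it\cdot S_N}$. The letters $c,C$ denote positive constants which
may change from line to line and do not depend on $N$, on $t$ or on the lengths
and the number of blocks.

We need two standard facts (see \cite{Br}). The first is the two sided Markov
property: given the values of the chain outside a set of times, its restrictions
to the maximal intervals of this set are independent, and the law of each depends
only on the adjacent values. The second is that for intervals $I_1,...,I_k$ at
mutual distances at least $h$,
\begin{equation}\label{mix1}
\dtv\Big(\mathrm{Law}(\xi|_{I_1},...,\xi|_{I_k}),\,
\prod_{l=1}^k\mathrm{Law}(\xi|_{I_l})\Big)\leq(k-1)\be(h).
\end{equation}
If two finite sets $\cT,\cT'$ are at distance at least $h$, their union splits
into at most $2|\cT|+1$ consecutive groups belonging alternately to $\cT$ and
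$\cT'$. Applying (\ref{mix1}) to the joint law and to both marginals we get
\begin{equation}\label{mix2}
\dtv\big(\mathrm{Law}(\xi|_\cT,\xi|_{\cT'}),\,
\mathrm{Law}(\xi|_\cT)\times\mathrm{Law}(\xi|_{\cT'})\big)\leq4|\cT|\be(h).
\end{equation}

Let $\Pi$ be the law of $\Xi_0$ and let $\be_\Xi$ be the absolute regularity
coefficient of $\{\Xi_n\}$. Since $\be_\Xi\leq\ell\be$,
\begin{equation}\label{mixXi}
\be_\Xi(n)\leq Cn^{-\gam}.
\end{equation}
Put $\ve_0=\frac1{2\ell}$. If $n\leq n'\leq(1+\ve_0)n$ then the intervals
$[jn,jn']$, $j\leq\ell$, are at least $n/2$ apart. So by (\ref{mix1}),
\begin{equation}\label{dec}
\dtv\big((Y_k)_{n\leq k\leq n'},(\Xi_k)_{n\leq k\leq n'}\big)\leq Cn^{-\gam}
\quad\mbox{for }n\leq n'\leq(1+\ve_0)n.
\end{equation}
In this and the next section we use only (\ref{mixXi}), (\ref{dec}) and the
following properties of the times: each $Y_n$ involves boundedly many times, these
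tend to infinity with $n$, and each time is involved in boundedly many $Y_n$.

\begin{lemma}\label{lemind}
Fix $K\geq1$. As $N\to\infty$ and $t\to0$,
\[
E(e^{it\cdot S_N}\Phi)-\vf_N(t)E\Phi\to0
\]
uniformly over all functions $\Phi$ of $Y_1,...,Y_K,Y_N$ with $|\Phi|\leq1$.
\end{lemma}
\begin{proof}
Let $\cT$ be the set of times involved in $Y_1,...,Y_K,Y_N$. Fix $h$, and obtain
$S_N'$ from $S_N$ by deleting all terms $F(Y_n)$ for which $Y_n$ involves a time
at distance less than $h$ from $\cT$. The number of deleted terms is bounded in
$N$, and the sequence $F(Y_n)$ is tight by (\ref{dec}). Hence
$t\cdot(S_N-S_N')\to0$ in probability. By (\ref{mix2}), the expression in the
lemma with $S'_N$ in place of $S_N$ has modulus at most $CK\be(h)$. It remains to
let $h\to\infty$.
\end{proof}

For a random variable $\chi$ with $|\chi|=1$ and a $\sig$-algebra $\cG$ set
$D(\chi|\cG)=\|\chi-E(\chi|\cG)\|_2$. Then
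\begin{equation}\label{Dmin}
D(\chi|\cG)^2=1-E|E(\chi|\cG)|^2=\min_\phi E|\chi-\phi|^2,
\end{equation}
where $\phi$ runs over $\cG$-measurable variables with $|\phi|\leq1$. So
$D(\chi|\cG)$ can only decrease when $\cG$ is enlarged, and
$D(\chi\chi'|\cG)\leq D(\chi|\cG)+D(\chi'|\cG)$. Applying this also to the product
of $\chi\chi'$ and $\overline{\chi'}$ we obtain
\begin{equation}\label{Dtri}
|D(\chi\chi'|\cG)-D(\chi|\cG)|\leq D(\chi'|\cG).
\end{equation}
Our basic quantity is
\[
\om_m(t)=D(e^{it\cdot U_m}|\Xi_0,\Xi_m),\quad\mbox{where }
U_m=\sum_{n=1}^mF(\Xi_n).
\]
It is continuous in $t$. It is nondecreasing in $m$, because for $n>m$ adding
$\Xi_m,...,\Xi_{n-1}$ to the condition turns $\om_n$ into $\om_m$. If $\tau\in H$
then $e^{i\tau\cdot U_m}$ is a function of $\Xi_0$ and $\Xi_m$, and so
\begin{equation}\label{per}
\om_m(t+\tau)=\om_m(t)\quad\mbox{for }\tau\in H.
\end{equation}

\begin{lemma}\label{lemgrow}
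If $m\leq n$ and $\om_n(t)\leq\frac12$ then
$\om_m(t)^2\leq16\frac mn\om_n(t)^2+Cm^{-\gam}$.
\end{lemma}
\begin{proof}
Put $\te=\om_m(t)^2$. By monotonicity and (\ref{mixXi}) we may assume that
$m\leq n/2$ and $\te\geq2\be_\Xi(m)$. Let $r=[\frac n{2m}]\geq\frac n{4m}$ and
\[
f_k=\big|E\big(e^{it\cdot(U_{(2k+1)m}-U_{2km})}\big|\Xi_{2km},\Xi_{(2k+1)m}\big)
\big|^2,\quad0\leq k<r,
\]
so that $Ef_k=1-\te$. Set $P_k=E(f_k\cdots f_{r-1})$ and $P_r=1$. Conditioning on
the chain $\Xi$ outside the intervals $(2km,(2k+1)m)$ gives
$1-\om_n(t)^2\leq P_0$. Next,
$P_k\leq(1-\te)P_{k+1}+\be_\Xi(m)\leq(1-\te)P_{k+1}+\te/2$, whence
$P_0\leq\frac12+\frac12(1-\te)^r$. Thus $1-e^{-r\te}\leq2\om_n(t)^2\leq\frac12$,
which implies $r\te\leq4\om_n(t)^2$.
\end{proof}

For a given $t$ let $w_m(x,y)$ be the Borel function
$E(e^{it\cdot U_m}|\Xi_0=x,\Xi_m=y)$ divided by its modulus, with $w_m=1$ where the
modulus vanishes. Then
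\begin{equation}\label{wapp}
E|e^{it\cdot U_m}-w_m(\Xi_0,\Xi_m)|^2=2-2E|E(e^{it\cdot U_m}|\Xi_0,\Xi_m)|
\leq2\om_m(t)^2.
\end{equation}
Apply this on $[0,m]$, $[m,m+n]$ and $[0,m+n]$, and replace the law of
$(\Xi_0,\Xi_m,\Xi_{m+n})$ by $\Pi^3$ using (\ref{mixXi}). This gives
\begin{equation}\label{coc}
\int|w_m(x,y)w_n(y,z)-w_{m+n}(x,z)|\,d\Pi^3\leq
C\big(\om_{m+n}(t)+\min(m,n)^{-\gam}\big).
\end{equation}

\begin{lemma}\label{lemH}
$t\in H$ if and only if $\om_m(t)=0$ for all $m$.
\end{lemma}
\begin{proof}
One direction follows from (\ref{per}). Suppose that $\om_m(t)=0$ for all $m$. For
functions of modulus one put $\rho(f,f')=\min_{|z|=1}\int|f-zf'|d\Pi$. This
pseudometric is complete, since a rapidly Cauchy sequence becomes Cauchy in
$L^1(\Pi)$ after multiplication by suitable constants. By (\ref{coc}),
\[
\iint\rho(w_k(x,\cdot),w_n(y,\cdot))\,d\Pi(x)d\Pi(y)\leq Cn^{-\gam}
\quad\mbox{for }k\geq2n.
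\]
Hence $\iint\rho(w_k(x,\cdot),w_{k'}(x',\cdot))d\Pi(x)d\Pi(x')\to0$ as
$k,k'\to\infty$. Taking $k'=k$ we find points $x_k$ with
$\int\rho(w_k(x,\cdot),w_k(x_k,\cdot))d\Pi(x)\to0$. The functions $w_k(x_k,\cdot)$
then form a Cauchy sequence, and its limit $v$ satisfies
\[
e_k=\int\rho(w_k(x,\cdot),v)\,d\Pi(x)\to0.
\]
Now $w_{k+1}(\Xi_{-k},\Xi_1)=w_k(\Xi_{-k},\Xi_0)e^{it\cdot F(\Xi_1)}$ a.s. Replacing
$\Xi_{-k}$ by a copy independent of $(\Xi_0,\Xi_1)$ we obtain
\[
\min_{|z|=1}E|z\,v(\Xi_1)-v(\Xi_0)e^{it\cdot F(\Xi_1)}|\leq
2\be_\Xi(k)+e_k+e_{k+1}.
\]
Letting $k\to\infty$ gives (\ref{cob}).
\end{proof}

The next lemma will transfer nondegeneracy from $S_N$ to the auxiliary chain.

\begin{lemma}\label{lemcomp}
Fix $\eta\in(0,1]$. If along a sequence of pairs $(N,t)$ we have $N\to\infty$,
$t\to0$ and $\om_{[\eta N]}(t)\to0$, then $|\vf_N(t)|\to1$.
\end{lemma}
\begin{proof}
Let $\ve=\frac14\min(\eta,\ve_0)$ and fix an integer $K\geq4/\ve$. The constants
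below do not depend on $K$. For large $N$ define $n_0=N$, $m_k=[\ve n_k]$ and
$n_{k+1}=n_k-m_k$, and let $q$ be the first index with $n_q\leq K$. For $k\leq q$
we have $\ve n_k/2\leq m_k\leq\ve n_k$. So the $n_k$ decrease geometrically,
$n_k\leq(1+\ve_0)n_{k+1}$ and $2m_k\leq[\eta N]$.

For $k<q$ write $X\approx X'$ if $E|X-X'|\leq C(\om_{2m_k}(t)+n_k^{-\gam})$. Let
$z_1,z_2,...$ be i.i.d. with law $\Pi$ and independent of the chain. By
(\ref{mixXi}) and (\ref{dec}), the law of $(Y_{n_{k+1}},Y_{n_k})$ is within
$Cn_k^{-\gam}$ of $\Pi^2$. Using first (\ref{dec}) with (\ref{wapp}), and then
(\ref{coc}) twice, we get
\begin{align*}
w_{m_{k+1}}(z_{k+2},Y_{n_{k+1}})e^{it\cdot(S_{n_k}-S_{n_{k+1}})}
&\approx w_{m_{k+1}}(z_{k+2},Y_{n_{k+1}})w_{m_k}(Y_{n_{k+1}},Y_{n_k})\\
&\approx w_{m_{k+1}+m_k}(z_{k+2},Y_{n_k})\\
&\approx w_{m_{k+1}}(z_{k+2},z_{k+1})w_{m_k}(z_{k+1},Y_{n_k}).
\end{align*}
In terms of $X_k=w_{m_k}(z_{k+1},Y_{n_k})e^{-it\cdot S_{n_k}}$ this says that
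$X_{k+1}\approx w_{m_{k+1}}(z_{k+2},z_{k+1})X_k$. Combine these relations for
$k=0,...,q-1$ and fix suitable values of the $z_k$. We obtain a function $\Phi$ of
$Y_1,...,Y_K,Y_N$ with $|\Phi|=1$ such that
\[
E|e^{it\cdot S_N}\Phi-1|\leq C\sum_{k<q}(\om_{2m_k}(t)+n_k^{-\gam}).
\]
By Lemma \ref{lemgrow}, eventually
$\om_{2m_k}(t)\leq C\big((n_k/N)^{1/2}\om_{[\eta N]}(t)+n_k^{-\gam/2}\big)$, so the
right hand side is at most $C(\om_{[\eta N]}(t)+K^{-\gam/2})$. Lemma \ref{lemind}
now gives $\liminf|\vf_N(t)|\geq1-CK^{-\gam/2}$, and we let $K\to\infty$.
\end{proof}

\section{Local limit theorem}\label{sec4}

Here we derive Theorems \ref{thmmain} and \ref{thmres} from the following
estimate. It does not use Assumption \ref{assint} and will be proved in the next
two sections.

\begin{lemma}\label{lemkey}
(i) There are $c\in(0,1)$ and $C$ such that for all $t$ and $1\leq m\leq cN$,
\[
|\vf_N(t)|\leq1-c\,\om_m(t)^2+CN^{-\gam}.
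\]

(ii) For every $B>0$ there are $c,C>0$ and random vectors $\tilde S_N$ with
$\dtv(S_N,\tilde S_N)\leq C\be(cN)$ whose characteristic functions $\tilde\vf_N$
have the following property. For each $\del>0$ there is $C_\del$ such that for all
$N,m,t$,
\[
|\tilde\vf_N(t)|\leq C_\del(m/N)^B\quad\mbox{whenever }\om_m(t)\geq\del.
\]
\end{lemma}

Let $\vf$ be the characteristic function of $\nu$. The set $\{s:|\vf(s)|=1\}$ is a
closed group. It contains no line by Assumption \ref{assint}, so it is discrete.
Fix $s_0>0$ such that $|\vf(s)|<1$ for $0<|s|\leq s_0$, and introduce the norms
$|t|_N=|A_N^*t|$. If $N\to\infty$ and $|t|_N$ stays bounded, then
\begin{equation}\label{int}
t\to0\quad\mbox{and}\quad e^{-it\cdot a_N}\vf_N(t)-\vf(A_N^*t)\to0.
\end{equation}

\begin{lemma}\label{lemnorm}
(i) There is $C_0\geq2$ such that $|t|_{N'}\leq C_0|t|_N$ for all $t$ and
$N\leq N'\leq2N$. Consequently, with $\ka=\log_2C_0$,
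\begin{equation}\label{doub}
|t|_N\leq C_0(N/m)^\ka|t|_m\quad\mbox{and}\quad b_N\leq C_0^d(N/m)^{\ka d}b_m
\quad\mbox{for }m\leq N.
\end{equation}

(ii) There are $m_0$ and $\del_0>0$ such that $\om_m(t)\geq\del_0$ whenever
$m\geq m_0$ and $s_0/C_0\leq|t|_m\leq s_0$.
\end{lemma}
\begin{proof}
If no $C_0$ works, there is a sequence of triples $(N,N',t)$ with $N\to\infty$,
$N\leq N'\leq2N$, $|t|_{N'}=s_0$ and $|t|_N\to0$. By (\ref{int}), $t\to0$ and
$|\vf_N(t)|\to1$. Lemma \ref{lemkey}(i) gives $\om_{[cN]}(t)\to0$, and so
$\om_{[cN'/2]}(t)\to0$. By Lemma \ref{lemcomp}, $|\vf_{N'}(t)|\to1$, which
contradicts (\ref{int}) and the choice of $s_0$. The first inequality in
(\ref{doub}) follows by iteration, and the second by comparing the volumes of unit
balls.

If (ii) fails, there is a sequence of pairs $(m,t)$ with $m\to\infty$,
$s_0/C_0\leq|t|_m\leq s_0$ and $\om_m(t)\to0$. Lemma \ref{lemcomp} gives
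$|\vf_m(t)|\to1$, again contradicting (\ref{int}).
\end{proof}

From now on $\tilde S_N$ is taken from Lemma \ref{lemkey}(ii) with $B=\ka(d+1)$.
Let $t\ne0$ belong to $\cU=\{t:|t|_{m_0}<s_0/C_0\}$. Since $|t|_m\to\infty$, there
is a least $m>m_0$ with $|t|_m\geq s_0/C_0$. By Lemma \ref{lemnorm},
$|t|_m\leq s_0$ and $\om_m(t)\geq\del_0$. In particular $H\cap\,\cU=\{0\}$, so $H$
is discrete. If $N\geq m_0$ and $|t|_N\geq s_0$, then $m\leq N$ and
$(m/N)^\ka\leq C_0s_0/|t|_N$ by (\ref{doub}). Hence (\ref{per}) and Lemma
\ref{lemkey}(ii) give
\begin{equation}\label{near}
|\tilde\vf_N(\tau+t)|\leq C(1+|t|_N)^{-d-1}\quad\mbox{for }\tau\in H,\ t\in\cU,\
N\geq m_0.
\end{equation}
Taking $\tau=0$, $t=(A_N^*)^{-1}s$ and letting $N\to\infty$ we see that
$|\vf(s)|\leq C(1+|s|)^{-d-1}$. So $\nu$ has a bounded continuous density $p$.

By Lemma \ref{lemH}, the increasing open sets $\{t:\om_m(t)>1/m\}$ cover the
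complement of $H$. A compact set $\Gamma$ disjoint from $H$ lies in one of them.
Therefore, by Lemma \ref{lemkey}(ii) and (\ref{doub}),
\begin{equation}\label{far}
b_N\sup_{t\in\Gamma}|\tilde\vf_N(t)|=O(N^{-\ka}).
\end{equation}

We prove Theorem \ref{thmres} next. The discrete group $H$ is generated by linearly
independent vectors $\tau_l$. Let $z_l,v_l$ correspond to them in (\ref{cob}).
Solving the linear equations $\tau_l\cdot\bar a=\arg z_l$ and
$\tau_l\cdot V=\arg v_l$ we get (\ref{cobG}). Let $W_N$ be the class of
$S_N-N\bar a-V(Y_N)$ modulo $G$. By (\ref{cobG}) and (\ref{dec}), $W_k$ is constant
for $n\leq k\leq(1+\ve_0)n$ outside an event of probability at most $Cn^{-\gam}$.
Summing along a geometric sequence we find that
\begin{equation}\label{stab}
P\{W_N\ne W_K\mbox{ for some }N\geq K\}\leq CK^{-\gam}.
\end{equation}
This proves the existence of $W$. For fixed $K$ the law of $(W_K,Y_N)$ tends to
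$\mathrm{Law}(W_K)\times\Pi$ in total variation by (\ref{mix2}) and (\ref{dec}).
Letting $K\to\infty$ and using (\ref{stab}) we obtain the last assertion. \qed

We turn to Theorem \ref{thmmain}. Let $\tau\in H$ and $N\geq K$. By (\ref{stab}),
$e^{i\tau\cdot S_N}$ coincides with a function of $Y_1,...,Y_K,Y_N$ outside an event
of probability at most $CK^{-\gam}$. So Lemma \ref{lemind} shows that
$\vf_N(\tau+t)-\vf_N(\tau)\vf_N(t)\to0$ as $N\to\infty$ and $t\to0$. Since
$\tilde\vf_N-\vf_N\to0$ uniformly, we have for each fixed $s$ and
$t=(A_N^*)^{-1}s$,
\begin{equation}\label{point}
e^{-it\cdot a_N}\tilde\vf_N(\tau+t)-\vf_N(\tau)\vf(s)\to0.
\end{equation}

The rest is the classical inversion argument (cf. Chapter 10 of \cite{Bre}). The
function $g_0(x)=\prod_{k=1}^dx_k^{-2}(\sin^2x_k+\sin^2(\sqrt2x_k))$ is positive,
continuous and integrable, and its Fourier transform has compact support. Let $\cC$
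be the class of continuous $g$ such that $g/g_0$ is bounded and
$\hat g(t)=\int e^{-it\cdot x}g(x)dx$ has compact support. For $g\in\cC$ the
integral defining $g_G$ converges locally uniformly. So $g_G$ is a continuous
function on $\bbR^d/G$ with Fourier coefficients $\hat g(\tau)$, $\tau\in H$, and
\begin{equation}\label{pois}
g_G(x)=\sum_{\tau\in H}\hat g(\tau)e^{i\tau\cdot x},
\end{equation}
the sum being finite. Define $\tilde R_N$ by (\ref{rem}) with $\tilde S_N$ in place
of $S_N$ in the first term. We claim that
\begin{equation}\label{tilde}
\sup_u|\tilde R_N(u)|\to0.
\end{equation}

Suppose first that $g\in\cC$. Then
\[
b_NEg(\tilde S_N-u)=\frac{b_N}{(2\pi)^d}\int\hat g(t)e^{-it\cdot u}
\tilde\vf_N(t)\,dt.
\]
Choose an open ball $O\subset\cU$ centered at $0$ whose translates $\tau+O$,
$\tau\in H$, are disjoint. By (\ref{far}), the complement of these translates
contributes $o(1)$. Finitely many of them meet the support of $\hat g$, and in each
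we substitute $\tau+(A_N^*)^{-1}s$ for $t$. By (\ref{near}), (\ref{point}) and
dominated convergence, the above expression equals
\[
\sum_{\tau\in H}\hat g(\tau)e^{-i\tau\cdot u}\vf_N(\tau)\,\frac1{(2\pi)^d}
\int e^{-is\cdot A_N^{-1}(u-a_N)}\vf(s)\,ds+o(1)
\]
uniformly in $u$. In view of (\ref{pois}) this is (\ref{tilde}).

Now let $g$ be continuous with compact support, and let $\ve>0$. Convolving $g/g_0$
with a normalized dilation of $g_0$ we get a function $f$ with $fg_0\in\cC$ and
$|g-fg_0|\leq\ve g_0$. Since (\ref{tilde}) holds for $g_0$, both terms of
$\tilde R_N$ for $g_0$ are bounded uniformly in $u$ and $N$. Applying (\ref{tilde})
to $fg_0$ and letting $\ve\to0$ we obtain it for $g$.

We have $|R_N-\tilde R_N|\leq2\|g\|_\infty b_N\dtv(S_N,\tilde S_N)$, which gives the
estimate in (i). We may assume that $c\leq1$. Then
$b_N\be(cN)\leq Cb_{[cN]}\be([cN])$ by (\ref{doub}), so (\ref{llt}) follows when
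$b_N\be(N)\to0$.

For (ii), note that
$b_N^{-1}\int|R_N-\tilde R_N|du\leq2\|g\|_1\dtv(S_N,\tilde S_N)\to0$. The set
$\{u:|A_N^{-1}(u-a_N)|\leq T\}$ has volume $O(b_N)$, so its contribution to
$b_N^{-1}\int|R_N|du$ tends to zero by (\ref{tilde}). For large $N$ its complement
contributes at most
\[
\|g\|_1P\{|A_N^{-1}(S_N-a_N)|>T-1\}+\|g_G\|_\infty\,\nu\{x:|x|>T\}.
\]
By tightness this is small for large $T$, and the proof is complete. \qed

\section{Arithmetic progression case}\label{sec5}

We prove Lemma \ref{lemkey} for the sums (\ref{1.1}). We may assume that $N$ is
large, since for bounded $N$ one can take $\tilde S_N=S_N$ and increase the
constants.

First we measure the influence of each component $\Xi^{(j)}_n=\xi^{(j)}_{jn}$ of
$\Xi_n$. Let $\cG_{j,m}$ be generated by $\Xi^{(j)}_0$, $\Xi^{(j)}_m$ and the paths
of all other components on $[0,m]$, and set
\[
\om_{j,m}(t)=D(e^{it\cdot U_m}|\cG_{j,m}).
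\]
This is nondecreasing in $m$ for the same reason as $\om_m$. Given $\Xi_0$ and
$\Xi_m$ the components are independent, so the contractions
$E_j=E(\cdot|\cG_{j,m})$ satisfy $E_1\cdots E_\ell=E(\cdot|\Xi_0,\Xi_m)$. The
identity $\mathrm{Id}-E_1\cdots E_\ell=\sum_jE_1\cdots E_{j-1}(\mathrm{Id}-E_j)$
gives $\om_m\leq\sum_j\om_{j,m}$. We claim that for any integers
$m_1,...,m_\ell\geq m$ and any $t$ there is $j_0$ with
\begin{equation}\label{level}
\om_{j_0,m_{j_0}}(t)-\sum_{j>j_0}\om_{j,m_j}(t)\geq2^{-\ell}\om_m(t).
\end{equation}
Indeed, let $x$ be the maximum over $j_0$ of the left hand side. The sums
$\Sigma_k=\sum_{j\geq k}\om_{j,m_j}(t)$ satisfy $\Sigma_k\leq x+2\Sigma_{k+1}$, and
so $\om_m(t)\leq\Sigma_1\leq2^\ell x$.

Next we construct $\tilde S_N$. Fix an integer $K\geq1$, on which the constants may
depend, and put
\[
L=\ell!,\quad Q=\ell^2L,\quad M=[N/L],\quad\la=\Big[\frac M{4QK}\Big],
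\]
\[
J_k=[M-(2k-1)\la,\,M-(2k-2)\la],\quad k=1,...,K.
\]
All $J_k$ lie in $[(1-\frac1{2Q})M,M]$. Hence the dilated intervals $aJ_k$, with
$a=1,...,Q$ and $k=1,...,K$, are at mutual distances at least $\la$. Also, for large
$N$,
\begin{equation}\label{zone}
jLJ_k\subset((j-1)N,\,jN]\quad\mbox{for }j=1,...,\ell.
\end{equation}
Fix a version of the conditional law of the chain outside the intervals $aJ_k$,
given its values on them, which depends only on the values at their endpoints. Let
$\tilde P$ be the measure on paths under which the restrictions to these intervals
are independent, each having its original law, and the rest of the path is drawn
from this conditional law. Let $\tilde S_N$ be the sum (\ref{1.1}) under $\tilde P$.
By (\ref{mix1}),
\begin{equation}\label{tv}
\dtv(S_N,\tilde S_N)\leq QK\be(\la).
\end{equation}
Note that $\tilde P$ does not depend on $t$ or $m$.

Fix $t$ and integers $m,r\geq1$ with $mr\leq\la/2$. Choose $j_0$ by (\ref{level})
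with $m_j=Lm/j$. Let $x_k$ be the left endpoint of $j_0LJ_k$, put
$h=[\frac\la{2r}]\geq m$ and consider the blocks
\[
I_{k,l}=[x_k+2lLh,\ x_k+2lLh+Lm]\subset j_0LJ_k,\qquad1\leq k\leq K,\ 0\leq l<r.
\]
Let $\cH$ be generated by the values of the chain outside the interiors of the
blocks. No endpoint of an interval $aJ_k$ is interior to a block. So under
$\tilde P$, given $\cH$, the interiors of the blocks are independent and have the
same conditional laws as for the original chain.

Let $I=I_{k,l}$ and $j,j'\leq\ell$. The interval $\frac{j'}jI$ has integer endpoints
and lies in $aJ_k$ with $a=j_0Lj'/j\leq Q$. Moreover, $a=j_0L$ only if $j'=j$. Thus,
if $jn\in I$, then no other time $j'n$ belongs to any block. By (\ref{zone}),
$jn\in I$ implies $n\leq N$ for $j\geq j_0$ and $n>N$ for $j<j_0$. Therefore $S_N$ is
the sum of an $\cH$-measurable variable and of the conditionally independent
variables
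\[
T_I=\sum_{j\geq j_0}T_{I,j},\qquad T_{I,j}=\sum_{n:\,jn\in\mathrm{int}\,I}F(Y_n).
\]
It follows that
\begin{equation}\label{prod}
|\tilde\vf_N(t)|\leq\tilde E\prod_If_I,\quad\mbox{where }
f_I=|\tilde E(e^{it\cdot T_I}|\cH)|.
\end{equation}

For fixed $j\geq j_0$ the intervals $\frac{j'}jI$, $j'=1,...,\ell$, lie in different
intervals $aJ_k$. So under $\tilde P$ the sequence $(Y_n)_{n\in\frac1jI}$ has exactly
the law of $(\Xi_n)_{0\leq n\leq m_j}$. Conditioning it on $\cH$ amounts to fixing the
two end values of its $j$-th component and all its other components. Hence
$D(e^{it\cdot T_{I,j}}|\cH)=\om_{j,m_j}(t)$ under $\tilde P$. (The last term of
$U_{m_j}$ is absent from $T_{I,j}$, but it is $\cG_{j,m_j}$-measurable.) By
(\ref{Dtri}) and (\ref{level}), $D(e^{it\cdot T_I}|\cH)\geq2^{-\ell}\om_m(t)$. Then
(\ref{Dmin}) gives
\begin{equation}\label{theta}
\tilde Ef_I\leq(\tilde Ef_I^2)^{1/2}\leq1-\te,\quad\mbox{where }
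\te=2^{-2\ell-1}\om_m(t)^2.
\end{equation}

The variable $f_I$ depends only on the values of the chain on the intervals
$\frac{j'}jI$. So the families $(f_{I_{k,l}})_{l<r}$ with different $k$ are
independent under $\tilde P$. Within one interval $aJ_k$ the relevant sets are
$\frac a{j_0L}I_{k,l}$, $l<r$, where $\frac a{j_0L}\geq\frac1\ell$, and they are at
least $Lh/\ell\geq h$ apart. Applying (\ref{mix1}) in each $aJ_k$ we obtain from
(\ref{prod}) and (\ref{theta}) that
\begin{equation}\label{two}
|\tilde\vf_N(t)|\leq\big((1-\te)^r+Q(r-1)\be(h)\big)^K.
\end{equation}

With $K=r=1$, (\ref{tv}) and (\ref{two}) give assertion (i). For (ii) take
$K\geq2B/\gam$. We may assume that $N/m$ is large. Then
$r=[(N/m)^{\gam/(2+2\gam)}]$ satisfies $mr\leq\la/2$, and
\[
r\be(h)\leq Cr^{1+\gam}N^{-\gam}\leq C(m/N)^{\gam/2}.
\]
If $\om_m(t)\geq\del$ then also $(1-\te)^r\leq C_\del(m/N)^{\gam/2}$, and (ii) follows
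from (\ref{tv}) and (\ref{two}). \qed

\section{Polynomial case}\label{sec6}

We first define $Y_n$ and $\Xi_n$ in the setting of Theorem \ref{thmpol}. Call two
polynomials $q,q'$ equivalent if $q'(n)=q(n+r)+k$ for some integers $r,k$. Linear
polynomials are equivalent exactly when their slopes agree. In each class containing
some $q_j$ choose a representative $q$ so that all $q_j$ of this class have the form
$q(n+r_j)+k_j$ with $r_j,k_j\geq0$, and with $r_j=0$ if $q$ is linear. Let the integer
$R$ bound all $r_j$ and $k_j$. Passing to the Markov chain $(\xi_n,...,\xi_{n+R})$,
whose coefficient is at most $\be(n-R)$, we may assume that all $k_j=0$.

Let $Y_n$ consist of the variables $\xi_{q(n)}$ for the linear representatives $q$ and
$\xi_{q(n)},...,\xi_{q(n+R)}$ for the nonlinear ones. Regarding $F$ as a function of
this vector, we have $S_N=\sum_{n\leq N}F(Y_n)$. To obtain $\Xi_n$, use a separate copy
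of the chain for each linear $q$. For each nonlinear $q$, replace the sequence
$(\xi_{q(n)})_{n}$ by an i.i.d. sequence with law $\mu$. All these sequences are taken
independent. Then $\{\Xi_n\}$ is a stationary Markov chain satisfying (\ref{mixXi})
for every $\gam$.

Next we check (\ref{dec}). Let $\ve_0$ be small, $n$ large and
$k,k'\in[n,(1+\ve_0)n+R]$. If representatives $q,q'$ have different leading terms,
then clearly
\begin{equation}\label{sep}
|q'(k')-q(k)|\geq cn.
\end{equation}
This also holds if they have the same leading term of degree $e\geq2$ and
$(q,k)\ne(q',k')$. Indeed, $|q'(k')-q(k)|\geq(c|k'-k|-C)n^{e-1}$, which settles all but
finitely many values of $r=k'-k$. For each remaining value, $q'(k+r)-q(k)$ is a
nonconstant polynomial in $k$, by inequivalence if $q\neq q'$ and because $e\geq2$
otherwise. Now apply (\ref{mix1}) with one interval for each linear $q$ and with single
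points for the nonlinear ones. This gives (\ref{dec}) with the bound $Cn\be(cn)$, hence
for every $\gam$. The other properties of the times listed after (\ref{dec}) are clear.
So it remains to prove Lemma \ref{lemkey}, and we do this with $\tilde S_N=S_N$.

Let $\la_1,\la_2,...$ be the distinct leading terms of the representatives, in
increasing order of growth, and let $\Delta$ be the maximal degree. A representative
with leading term $\la_j$, its times and its coordinates in $Y_n$ and $\Xi_n$ are said
to be of level $j$. There are at most $\ell$ levels, and they split $\Xi$ into
independent Markov chains $\Xi^{(j)}$. So $\om_{j,m}$ is defined as before and
(\ref{level}) holds. We use it with $m_j=\Lambda^jm$, where the integer $\Lambda$ is
specified below, and write $m'=m_{j_0}$. We then choose a small $\ve>0$ and after that
a small $c_1>0$. Assume that $N$ is large and
\begin{equation}\label{range}
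mr\leq c_1N,\qquad1\leq r\leq N^{1/(2\Delta)}.
\end{equation}
A quantity will be called negligible if it is $O(N^{-B})$ for every $B$, uniformly in
$t,m,r$.

Take integers $x_1,...,x_r\in[(1-\ve)N,(1-\frac\ve2)N]$ at mutual distances at least
$\frac{\ve N}{4r}$. If the level $j_0$ is linear, with representative $q$, let $\cT_k$
be the interior of $[q(x_k),q(x_k+m')]$. Otherwise let $\cT_k$ be the set of times at
distance less than $\sqrt N$ from some $q(n)$, where $q$ has level $j_0$ and
$x_k+R<n<x_k+m'$. Let $\cH$ be generated by the values of the chain outside
$\bigcup_k\cT_k$.

Put $J_{k,j_0}=[x_k,x_k+m']$. A time of level $j_0$ lies in $\cT_k$ exactly when it is
involved in $(Y_n)_{n\in J_{k,j_0}}$ but not in the two end terms of this sequence. In
the nonlinear case this follows from (\ref{sep}). For $j\ne j_0$ let $J_{k,j}$ be the
smallest interval with integer endpoints whose interior contains all $n\geq1$ for which
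a time of level $j$ in $Y_n$ lies in $\cT_k$. We omit it if there are no such $n$.

Every point of $\cT_k$ equals $\la_{j_0}(x_k)(1+O(m'/N))$, and every time of level $j$
in $Y_n$ equals $\la_j(n)(1+O(1/n))$. Hence
\begin{equation}\label{loc}
n=\la_j^{-1}(\la_{j_0}(x_k))(1+O(m'/N))+O(1)\quad\mbox{for }n\in J_{k,j},
\end{equation}
with constants depending only on the polynomials. For small $\ve$ and $c_1$ it follows
that $J_{k,j}$ lies to the right of $N$ if $j<j_0$. If $j\geq j_0$, it lies in
$[cN^{1/\Delta},N]$, the ratio of its endpoints is at most $1+\ve_0$, and its length is
at most $\Lambda m'$ for an integer $\Lambda$ depending only on the polynomials. This is
our choice of $\Lambda$. In particular, for $j>j_0$ the length is at most $m_j$.

Let $\cS_k$ consist of $\cT_k$, the times adjacent to $\cT_k$ and all times involved in
$Y_n$ for $n\in J_{k,j}$, $j\geq j_0$. By (\ref{loc}), such a time of level $j'$ has the
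form
\[
\phi(x_k)\big(1+O(m'/N+N^{-1/\Delta})\big),\qquad
\phi=\la_{j'}\circ\la_j^{-1}\circ\la_{j_0},
\]
and the remaining points of $\cS_k$ have this form with $\phi=\la_{j_0}$. There are
finitely many such $\phi$, each a constant times a power with exponent at least
$1/\Delta$, and $\phi=\la_{j_0}$ only if $j'=j$. If $\ve$ is small, the ratio of values
of two different functions $\phi$ at any two points of $[(1-\ve)N,N]$ is bounded away
from $1$. For one $\phi$ and $k\ne k'$, the ratio $\phi(x_k)/\phi(x_{k'})$ differs from
$1$ by at least $c\ve/r$. By (\ref{range}) with small $c_1$, both gaps dominate the error
term. We conclude that the sets $\cS_k$ are at mutual distances at least
$cN^{1/(2\Delta)}$. We also conclude that for $n\in J_{k,j}$ the coordinates of $Y_n$ of
levels other than $j$ are $\cH$-measurable, and that the intervals $J_{k,j}$,
$j\geq j_0$, are pairwise disjoint.

Let $T_{k,j}$ be the sum of $F(Y_n)$ over the interior of $J_{k,j}$. Then
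$S_N-\sum_k\sum_{j\geq j_0}T_{k,j}$ is $\cH$-measurable. Let $Z_{k,j}$ consist of the
level $j$ parts of the two end terms of $(Y_n)_{n\in J_{k,j}}$ and of all coordinates of
this sequence of other levels. It is $\cH$-measurable. By (\ref{Dmin}), changing the
underlying joint law by $\eta$ in total variation changes $D^2$ by at most $4\eta$. So
by (\ref{dec}) and monotonicity, up to negligible errors,
\[
D(e^{it\cdot T_{k,j}}|\cH)\leq D(e^{it\cdot T_{k,j}}|Z_{k,j})\leq\om_{j,m_j}(t)
\quad\mbox{for }j>j_0.
\]
For $j=j_0$, the Markov property shows that conditioning on $\cH$ is the same as
conditioning on $Z_{k,j_0}$ and on the values $Z'$ at the times adjacent to $\cT_k$. For
a linear level, $Z'$ is a part of $Z_{k,j_0}$. For a nonlinear level, these $O(N)$ times
are at distance at least $\sqrt N$ from all times in $(Y_n)_{n\in J_{k,j_0}}$ by
(\ref{sep}). So by (\ref{mix2}), $Z'$ is independent of this sequence up to a negligible
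error. In both cases (\ref{dec}) shows that $D(e^{it\cdot T_{k,j_0}}|\cH)$ equals
$\om_{j_0,m_{j_0}}(t)$ up to a negligible error.

Set $f_k=|E(\exp(it\cdot\sum_{j\geq j_0}T_{k,j})|\cH)|$. As in (\ref{prod}) and
(\ref{theta}), $|\vf_N(t)|\leq E\prod_kf_k$, and $Ef_k\leq1-\te$ up to a negligible
error. Each $f_k$ is a function of $\xi|_{\cS_k}$, and $|\cS_k|=O(N^2)$. Applying
(\ref{mix2}) $r-1$ times we obtain, for every $B$,
\[
|\vf_N(t)|\leq\big(1-2^{-2\ell-1}\om_m(t)^2\big)^r+O(N^{-B}).
\]
The choice $r=1$ gives Lemma \ref{lemkey}(i). For large $N/m$ the choice
$r=[(N/m)^{1/(2\Delta)}]$ satisfies (\ref{range}) and gives (ii). Since
$\tilde S_N=S_N$, (\ref{tilde}) is now (\ref{llt}), and Theorem \ref{thmpol} follows.
\qed

\section{Optimality of the mixing rate}\label{sec7}

To prove Theorem \ref{thmsharp} we use a chain from \cite{DMR}. On $(0,1]$ let
$d\mu_0=\gam x^{\gam-1}dx$, $\bar x=\int x\,d\mu_0$ and $d\nu_0=x\,d\mu_0/\bar x$. Let
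$\{\zeta_n\}$ be the stationary chain with marginal $\mu_0$ and transition probability
\[
Q(x,\cdot)=(1-x)\del_x+x\nu_0.
\]
For completeness we estimate its mixing rate. The operator $Q$ is self adjoint in
$L^2(\mu_0)$. It is nonnegative, since
$\langle Qf,f\rangle=\int(1-x)f^2d\mu_0+\bar x^{-1}(\int xf\,d\mu_0)^2$. Writing
$x=\bar x+(x-\bar x)$ we get
$\int x\,d(\nu_0Q^k)=\bar x^{-1}\langle Q^kx,x\rangle\geq\bar x$. Hence
$\nu_0Q^{k+1}\geq(1-x)\nu_0Q^k+x\mu_0$, and by induction
$\nu_0Q^k\geq(1-(1-x)^k)\mu_0$. So $\dtv(\nu_0Q^k,\mu_0)\leq\int(1-x)^kd\mu_0$. This
integral is also the probability that the chain does not jump in $k$ steps.
Conditioning on the time of the first jump we obtain
\[
\be(2k)\leq2\int(1-x)^kd\mu_0=O(k^{-\gam}).
\]

The function $1-(1-z)^{\al/2}$ is a probability generating function. Substituting the
characteristic function $z=\cos^2(t/2)$ we see that
\[
\chi(t)=\prod_{k=1}^d\big(1-|\sin(t_k/2)|^\al\big)
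\]
is the characteristic function of a law on $\bbZ^d$, which has finite support if
$\al=2$. Let $\eta_n$ be i.i.d. with this law and independent of $\{\zeta_n\}$. The
chain $\xi_n=(\zeta_n,\eta_n)$, considered on the product of $(0,1]$ and the support of
this law, has the same coefficients $\be(n)$, $n\geq1$. Put
\[
F((x_1,y_1),...,(x_\ell,y_\ell))=y_\ell\prod_{j=1}^\ell\bbI_{\{x_j>1/2\}},\qquad
V_N=\sum_{n=1}^N\prod_{j=1}^\ell\bbI_{\{\zeta_{jn}>1/2\}}.
\]
Then $\vf_N(t)=E\chi(t)^{V_N}$. Let $\vartheta=\mu_0((\frac12,1])^\ell>0$. For $\ve>0$,
split $[\ve N,N]$ into boundedly many intervals allowed in (\ref{dec}) and apply the
ergodic theorem for $\Xi$ on each. Letting $\ve\to0$ shows that $V_N/N\to\vartheta$ in
probability. Therefore
\[
\vf_N(N^{-1/\al}s)\to\exp\Big(-\vartheta\sum_{k=1}^d|s_k/2|^\al\Big),
\]
which is Assumption \ref{assint} with $b_N=N^{d/\al}$. Clearly $2\pi\bbZ^d\subset H$.
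For $t\notin2\pi\bbZ^d$, conditioning on everything except the variable $y_\ell$ in
$\Xi_1$ gives $\om_2(t)^2\geq\vartheta(1-\chi(t)^2)>0$. So $H=2\pi\bbZ^d$.

Finally,
\[
P\{S_N=0\}=P\{V_N=0\}+\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}
E\big(\chi(t)^{V_N}\bbI_{\{V_N>0\}}\big)dt.
\]
Since $\chi\geq0$, the substitution $t=N^{-1/\al}s$ and Fatou's lemma show that the
second term is at least $(p(0)-o(1))/b_N$. If $\zeta_0\leq\frac12$ and there is no jump
up to time $N$, then $V_N=0$. So the first term is at least
$\int_0^{1/2}(1-x)^Nd\mu_0\geq cN^{-\gam}$, and Theorem \ref{thmsharp} follows. \qed

\end{document}
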